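# Routing around Failed Routers with Doubly Logarithmic Headers

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many bits must a packet carry to find its way around failed routers? In *local failover routing* the forwarding rules are fixed in advance, and each router sees only which of its own links are down. Constant-size headers are known to handle link failures in highly connected networks. For a general $n$-node network and a constant number of failed routers, the best bound we know of is $O(\log n)$ bits, the price of exploring an unknown graph. Our main result is that $\log\log n+O(\log f)$ bits suffice in every undirected network, against any $f$ failures of routers and links. No connectivity assumption is needed, and the packet visits every router that is still reachable. We also show that $\Omega(\log f)$ bits can be necessary. Thus sublogarithmic headers tolerate $f$ router failures in all networks exactly when $f=n^{o(1)}$, and our scheme is optimal up to a constant factor once $f\ge(\log n)^{\Omega(1)}$.

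## 1 Introduction

In the *local failover routing problem* [10, 5], we are given an undirected network and must install a forwarding rule at every node. Afterwards some nodes and links fail. A rule may inspect

(i) the link on which the packet arrived,

(ii) which links at its own node are down, and

(iii) a short *header* in the packet, which it may rewrite.

The packet must reach its destination whenever a path survives. Without a header this is impossible in general, even for two failed links [5]. So the question is how long the header has to be. A survey of earlier answers is given in the Appendix. Two of their features motivate this paper.

1. The schemes with very short headers count failed *links*. Chiesa et al. [5] show that three bits tolerate $k-1$ link failures in a $k$-edge-connected network, and they explicitly set router failures aside. One failed router takes down arbitrarily many links, so such guarantees do not carry over.

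2. The schemes that do tolerate several failed routers in every network need at least about $\log n$ bits. They record the failures in the header [17], or keep an index into a universal exploration sequence [4, 21]. In *directed* networks this cost is unavoidable, even for two failed arcs [12]. Is it also unavoidable for router failures in undirected networks?

We show that it is not. For any constant number of failures, the header can be made exponentially shorter. The packet cannot then store the name of even one node, so it cannot remember where an excursion began. Our scheme instead follows paths that can be retraced from local information, and a parity argument shows that one of these paths makes progress.

## 2 The Model and Results

A network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes. A *failure set* is a set $F\subseteq V\cup E$, fixed while the packet travels. Nodes outside $F$ are *live*. An edge is *dead* if it belongs to $F$ or has an end in $F$, and is *live* otherwise. A node does not know why one of its edges is dead. We write $G-F$ for the graph of live nodes and edges. A *port* is a node together with an incident edge.

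A *scheme with $b$ header bits* gives each node a deterministic rule. The input of the rule is the arrival port (or a start symbol), a header in $\{0,1\}^b$, and the set of dead edges at the node. The rule either stops the packet or outputs a live edge and a new header. Rules may depend on $G$ but not otherwise on $F$. Nodes store nothing about passing packets, and the initial header is zero. Logarithms are to base two.

### 2.1 Our Results.

Section 3 shows that the header must grow with the number of failures.

**Theorem 1.** *There is a constant $c>0$ with the following property. For all $2\le f\le n$ there is an $n$-node network with nodes $s,t$ in which $c\log f-1$ header bits are needed to deliver from $s$ to $t$ under every set of at most $f$ node failures that leaves them connected.*

Our main result, proved in Section 4, is that the size of the network adds only a doubly logarithmic term.

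**Theorem 2.** *For every $n$-node network and every $f\ge2$, there is a scheme with $\log\log n+O(\log f)$ header bits such that, under any $f$ or fewer node and link failures, a packet started at any live node visits its entire component of $G-F$ and then stops.*

One set of rules therefore serves all sources and destinations. The two theorems combine as follows.

**Corollary 3.** *Let $2\le f=f(n)\le n$. Headers of $o(\log n)$ bits tolerate $f$ node failures in all networks if and only if $f=n^{o(1)}$. If $f\ge(\log n)^{\delta}$ for a fixed $\delta>0$, the worst-case header length is $\Theta(\log f)$.*

For constant $f$ we do not know whether the term $\log\log n$ is necessary.

## 3 Many Failures.

Here we prove Theorem 1. We build a gadget that loses a constant fraction of the headers sent through it, and nest it inside itself. Nested gadgets were used for time–space tradeoffs by Edmonds [9].

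A *cable* is a subgraph that meets the rest of the network only in two live *ends*, together with a set of failed inner nodes that leaves the ends connected. Fix a scheme. A *crossing* is a portion of a packet's walk that goes through the cable from one end to the other, touching neither end in between. Its *lane* is its last edge together with the header on that edge. The cable has *width* at most $r$ if at most $r$ lanes can occur in each direction, whatever edge and header the crossing starts with. The width depends only on the rules and failures at inner nodes.

Let $H_0$ be a single edge, so its width is at most $2^b$. A *switch* is built from seven copies of $H_j$.

- **Arms.** There are two *centres*, $A$ and $B$. Centre $A$ has three arms and centre $B$ has four. Each arm is a copy of $H_j$ joining its centre to a new node, its *tip*.
- **Connectors.** Every tip of $A$ is joined to every tip of $B$ through a private node of degree two, called a *connector*. The switch has two ends, and each is joined to all seven tips through private connectors.

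Let $H_{j+1}$ be two switches in series. Then $|V(H_{j+1})|\le14|V(H_j)|+56$, so $|V(H_j)|\le2\cdot42^j$.

A *setting* consists of a set $M$ of at most two disjoint pairs $(a,x)$, where $a$ is an arm of $A$ and $x$ is an arm of $B$, together with two distinct unpaired arms, the *entry* and the *exit*. If $M=\emptyset$, the entry and exit must have the same centre. The remaining arms are *capped*. To realise a setting, fail all connectors except those of $M$, the one from the first end to the entry, and the one from the exit to the second end.

Suppose every arm is a cable of width at most $r$, where $r\ge1$. Let $I_i$ and $O_i$ be the sets of lanes of inward and outward crossings of arm $i$, padded with dummy lanes to size $r$. The lane of one arm crossing determines the lane of the next, if there is one, through these partial maps:

- $\varphi$ sends inward lanes to outward lanes at the same centre;
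- $\kappa$ sends $O_i$ to $I_i$, when arm $i$ is capped;
- $\lambda_{ax}$ sends $O_a\cup O_x$ to $I_a\cup I_x$, when $(a,x)\in M$.

Since rules are local, these maps do not otherwise depend on the setting.

The *run* of an inward lane of the entry applies the maps until it reaches an outward lane of the entry or the exit. It *succeeds* if it reaches an outward lane of the exit. The *yield* of a setting is the number of distinct lanes at which successful runs finish.

Consider a crossing of the switch from its first end to its second. After its last inward crossing of the entry arm, it follows a successful run, whose final lane determines the rest of the walk. So the yield bounds the number of lanes of the switch in this direction.

**Lemma 4.** *There is an absolute constant $\varepsilon\in(0,1/4)$ such that some setting has yield at most $(1-\varepsilon)r$.*

*Proof.* Suppose not. Say *few* for $O(\varepsilon r)$, with an absolute implied constant. Runs that share a lane finish together, so each setting has more than $(1-\varepsilon)r$ disjoint successful runs. Call an inward lane *good* if its run succeeds in every setting in which its arm is the entry. All but few inward lanes are good. We need three further facts.

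(a) *The image of $\varphi$ misses few outward lanes.* This holds because every arm is the exit of some setting.

(b) *The map $\lambda_{ax}$ sends all but few lanes of $O_a$ injectively into $I_x$, and all but few lanes of $O_x$ injectively into $I_a$.* Take $M=\{(a,x)\}$, with the entry at one centre and the exit at the other. Each of the disjoint successful runs must pass through this pair.

(c) *For each arm $x$ of $B$, the set $U=I_x\setminus\kappa(O_x)$ has few lanes.* For each arm $y$ of $B$, take a setting with $M=\emptyset$, exit $y$, and an entry other than $x$ and $y$. Its runs avoid $U$. So the $4r-|U|$ other inward lanes of $B$ have more than $4(1-\varepsilon)r$ images under $\varphi$.

Let $x$ be an arm of $B$. Call $\mu\in I_x$ *regular* if it is good and, for every arm $a$ of $A$, there is a good lane $\eta$ with $\varphi(\eta)\in O_a$ and $\lambda_{ax}(\varphi(\eta))=\mu$. We call $\eta$ a *witness* for $(\mu,a)$. Call $\nu\in O_x$ *regular* if $\lambda_{ax}(\nu)$ is a good lane of $I_a$ for every $a$.

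Removing few lanes from the domain of a map removes few from its image. Thus, by (a) and (b), all but few lanes of $B$ are regular. Apply the same observation seven more times, using (a) and (c). For small enough $\varepsilon$, we obtain regular lanes
$$\mu_0,\nu_1,\mu_1,\nu_2,\mu_2,\nu_3,\mu_3,\nu_4,\qquad \nu_{\ell+1}=\varphi(\mu_\ell),\quad \mu_\ell=\kappa(\nu_\ell).$$
Let $x_\ell$ be the arm of the lanes with index $\ell$. Since $\mu_\ell$ is good, the sequence cannot return to $x_\ell$ before visiting the other three arms. Otherwise the run of $\mu_\ell$ would fail with $M=\emptyset$ and an unvisited arm as the exit. Hence any four consecutive $x_\ell$ are distinct, and $x_4=x_0$.

For each arm $a$ of $A$ and $\ell\le2$, choose a witness for $(\mu_\ell,a)$ and let $g_\ell(a)$ be its arm. For $1\le\ell\le4$, let $h_\ell(a)$ be the arm of $\varphi(\lambda_{ax_\ell}(\nu_\ell))$. The map $\varphi$ sends a good lane to a different arm, so $g_\ell(a)\ne a$ and $h_\ell(a)\ne a$.

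We claim that $h_m=g_\ell$ whenever $\ell\le2$ and $m\in\{\ell+1,\ell+2\}$. Given $a$, let $a'$ be the arm of $A$ other than $a$ and $g_\ell(a)$. Take $M=\{(a,x_\ell),(a',x_m)\}$ and entry $g_\ell(a)$. Let the exit be the arm of $B$ outside $\{x_\ell,x_{\ell+1},x_{\ell+2}\}$. The run of the witness passes through $\mu_\ell$ and $\nu_m$, and then reaches an outward lane of $h_m(a')$. This arm is not $a'$, and it is not the entry because the run succeeds. So $h_m(a')=a$.

It follows that $a\mapsto a'$ is injective. It has no fixed point, so it is a 3-cycle with inverse $h_m$. That inverse sends $a$ to the arm other than $a$ and $a'$, which is $g_\ell(a)$. This proves the claim.

The claim gives $g_0=h_2=g_1=h_3=g_2=h_4$. Finally, fix $a$, and take $M=\{(a,x_0)\}$ and entry $g_0(a)$, with the third arm of $A$ as the exit. The run of the witness for $(\mu_0,a)$ passes through $\mu_0,\dots,\nu_4$ and returns to the arm $h_4(a)=g_0(a)$. It fails, which is a contradiction. ∎

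*Proof of Theorem 1.* We show by induction that node failures can turn any copy of $H_j$ into a cable of width at most $(1-\varepsilon)^j2^b$. Apply the hypothesis to all fourteen arms of $H_{j+1}$. If they have width zero, any settings will do. Otherwise apply Lemma 4 to the left switch, directed to the right, and to the right switch, directed to the left. A crossing of $H_{j+1}$ begins with a crossing of the nearer switch, whose lane determines the rest of the walk. This completes the induction.

Take the largest $j$ with $2\cdot42^j\le f$. Let $s,t$ be the ends of $H_j$, and attach a path at $t$ to reach $n$ nodes. Fewer than $f$ nodes fail. Delivery requires a crossing, so $(1-\varepsilon)^j2^b\ge1$. The theorem follows with $c=-\log(1-\varepsilon)/\log42$. ∎

## 4 Few Failures: Following Strands

We begin with an outline. The failures cut a depth-first search tree into pieces, and a packet can walk around its own piece without memory. There may be very many pieces, but at most $f$ of them are *internal*. The difficulty is to move between internal pieces, because the packet cannot tell which non-tree edges lead out of its piece.

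We choose a random set of non-tree edges and pair up their ends inside each piece. This produces paths, called *strands*, that the packet can follow in either direction. The pairing is arranged so that only $O(f^2)$ strands end in each internal piece, however many edges the failed nodes had. If an odd number of chosen edges cross a cut, then some strand has one end on each side. Following random strands thus gives a random walk on at most $f$ states. We show that one fixed sequence of $f^{O(1)}\log n$ random choices works for every failure set. The header stores an index into that sequence.

### 4.1 Pieces and Tours.

Fix a depth-first search tree $T$ of $G$, and write $T_c$ for the subtree rooted at $c$. Give the root a dummy parent port, which is always dead. Each non-tree edge, or *chord*, joins a node, its *lower* end, to a proper ancestor, its *upper* end.

Fix $F$ with $|F|\le f$. The *pieces* are the components of $T-F$. The *top* of a piece is the parent port of its highest node. It is the only dead parent port in the piece. Following Kosinas [16], call a piece *internal* if one of its nodes has a dead edge to a child, and *hanging* otherwise. A hanging piece is an entire subtree $T_c$. Its *parent* is the parent of $c$, if there is one.

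**Lemma 5.**

1. *At most $f$ dead tree edges have a live upper end. In particular, there are at most $f$ internal pieces.*
2. *Every live edge leaving a hanging piece is a chord whose upper end lies in an internal piece.*
3. *At most $f$ nodes are parents of hanging pieces.*

*Proof.* A dead tree edge with a live upper end is in $F$ or has its lower end in $F$. This gives the first statement. A live edge leaving a hanging piece $T_c$ is a chord to a proper ancestor $u$ of $c$. The tree path from $u$ to $c$ contains a dead edge, and the first such edge makes the piece of $u$ internal. Finally, the parent of a hanging piece is either in $F$ or is the upper end of an edge in $F$. ∎

Put $p=1/(2f)$. A *trial* $(D,C,\gamma)$ is drawn as follows, independently of $F$.

- Mark each node and each chord independently with probability $p$. Let $D$ be the set of marked chords whose ends are both marked.
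- Form $C\subseteq D$ by tossing a fair coin for each chord.
- Colour each node $x$ with an independent uniform $\gamma(x)\in\{1,\dots,f^2\}$.

The trial is *clean* if no chord of $D$ is dead and the parents of hanging pieces have distinct colours. The first condition holds if no element of $F$ is marked. By Lemma 5, the second has probability at least $1/2$. So, for any two live chords $e,e'$, possibly equal,
$$\Pr[\text{clean, and } e,e'\in D]\ \ge\ p^6(1-p)^f/2\ \ge\ p^6/4. \tag{1}$$
This event does not depend on the coins that define $C$.

During a trial we ignore chords outside $D$. The *key* of a chord is the depth of its upper end. The key of the tree edge above $c$ is the least key of a chord with lower end in $T_c$, or $\infty$ if there is none. Order the ports of each node as follows:

1. the ports to children and the lower ports of chords, by increasing key;
2. the upper ports of chords;
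3. the parent port.

The *list* of a node consists of its ports in this order, with the list of each child inserted just after the port to that child. The list of the root is the *tour order*. The ports of a subtree form an interval of this order. By Lemma 5, the ports of a piece form at most $f+1$ intervals.

The *stops* of a piece are its chord ports and its dead tree ports, ordered cyclically by the tour order. To reach the next stop, advance cyclically to the next port of the current node. While that port belongs to a live tree edge, cross the edge and advance again. Reversing the port orders leads to the previous stop. One round of the stops visits every node of the piece.

Let $e(c)$ be the chord whose lower port comes first in the list of $c$, if there is one. Repeatedly taking the first port, starting from $c$, leads to a chord of least key. This has two consequences.

- If any chord of $D$ leaves $T_c$, then $e(c)$ does.
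- If $T_c$ is a hanging piece and $e(c)$ exists, then the lower port of $e(c)$ is the stop just after the top.

### 4.2 Building the Strands.

Call $c$ *odd* if $T_c$ contains an odd number of ports of chords in $C$. In that case a chord of $C$ leaves $T_c$, so $e(c)$ leaves $T_c$.

We assign brackets in two ways, neither depending on $F$. First, write opening and closing brackets alternately on the ports of the chords of $C$, in tour order. Second, for each node $x$, sort its odd children $c$ by the tour position of the upper port of $e(c)$. Write opening and closing brackets alternately on these children.

The failure set now determines two kinds of *site*.

- There is a *plain site* at each port of a chord of $C$ at a live node. It has the bracket of that port and belongs to *layer* $0$.
- There is a *relay site* at the upper port of $e(c)$ whenever $c$ is odd, $T_c$ is a hanging piece, and $e(c)$ is live. It has the bracket of $c$, and its layer is the colour of the parent of $c$.

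A port carries at most one site of each kind. By Lemma 5, relay sites lie in internal pieces.

Read the sites of one layer of one piece cyclically. An opening bracket followed immediately by a closing bracket gives two *partners*. The other sites are *loose*. The number of loose sites equals the number of sites whose cyclic successor has the same bracket. So a layer made of $m$ alternating blocks has at most $m$ loose sites. The brackets in a hanging piece $T_c$ alternate, so it has one loose site if $c$ is odd and none otherwise.

Define a multigraph $\Sigma$ on the sites with three types of edge.

- A *chord edge* joins the two plain sites of each live chord of $C$.
- A *partner edge* joins each pair of partners.
- A *relay edge* joins the loose site of a hanging piece $T_c$ to the relay site of $e(c)$, when both exist.

Every site has degree at most two, and its edges have different types. A loose site in an internal piece is called a *gate*. A gate has degree at most one, and the maximal path starting there is a *strand*. The *rank* of a gate is its position among the gates of its piece in tour order, with a plain site preceding a relay site at the same port. Put $R=5f^2$.

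**Lemma 6.** *In a clean trial, gates have degree one in $\Sigma$, all other sites have degree two, and each internal piece has at most $R$ gates.*

*Proof.* All chords of $D$ are live. So every plain site has a chord edge, and the loose site of every odd hanging piece has a relay edge. Every relay site has a relay edge by definition. This gives the degrees.

Fix an internal piece $P$. Its ports form at most $f+1$ intervals, so layer $0$ contains at most $f+1$ gates. Every other nonempty layer comes from a single parent $x$, and there are at most $f$ such layers.

Consider the sorted odd children of $x$. If $x$ has failed, then $T_c$ is a hanging piece unless it contains a failed node or a failed tree edge. This excludes at most $f$ children. If $x$ is live, then at most $f$ of its children are roots of hanging pieces. In both cases, the children that give relay sites form at most $f+1$ blocks of consecutive entries.

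Restricting these blocks to the $f+1$ intervals of $P$ leaves at most $2f+1$ blocks, and the brackets alternate within each. Hence $P$ has at most $(f+1)+f(2f+1)\le R$ gates. ∎

The next lemma is the reason strands make progress.

**Lemma 7 (Crossing Lemma).** *Split the internal pieces of a component of $G-F$ into two nonempty classes. With probability at least $p^6/8$, the trial is clean and some strand joins a gate of the first class to a gate of the second.*

*Proof.* By Lemma 5, no live edge joins two hanging pieces. So either a live chord joins the two classes, or some hanging piece has a live chord to each class. By (1), with probability at least $p^6/4$ the trial is clean and these one or two chords lie in $D$. Condition on marks and colours for which this happens.

Let $S$ be the union of the pieces of the first class and of the hanging pieces $T_c$ for which $e(c)$ ends in a piece of the first class. The set $S$ does not depend on $C$. One of the chosen chords has exactly one end in $S$. Therefore, with probability $1/2$, an odd number of chords of $C$ have exactly one end in $S$.

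Partner edges stay within a piece. By the definition of $S$, a relay edge has both ends in $S$ or neither. Hence an odd number of edges of $\Sigma$ leave $S$. By Lemma 6, $\Sigma$ is a disjoint union of cycles and of paths between gates. A cycle contributes an even number of these edges, as does a path with both ends on the same side. So some strand has exactly one end in $S$. Its ends lie in the same component of $G-F$, and thus in different classes. ∎

### 4.3 Taking One Step.

A *step* uses a trial and a number $\rho\in\{1,\dots,R\}$. It is defined whether or not the trial is clean.

> **Procedure 1: Step$(D,C,\gamma,\rho)$**
>
> 1. Follow parent edges up to the top of the current piece $P$.
> 2. Go once round $P$, learning whether it is internal or hanging.
> 3. If $P$ is a hanging piece $T_c$, cross $e(c)$ provided that it exists, is live and leaves $T_c$. In either case, end the step.
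> 4. Go round $P$ again. Make a detour round each hanging piece $T_c$ for which $e(c)$ is live and has its upper end in $P$.
> 5. If $P$ has a gate of rank $\rho$, follow its strand to the other end. If that end is not a gate of rank at most $R$, return along the strand.

**Lemma 8.** *If the trial and $\rho$ are known to the nodes, then a step can be carried out with $O(\log f)$ header bits, and it terminates.*

*Proof.* Regard the packet as standing at a port. Moves between ports of one node take place inside that node's rule. After crossing an edge, the packet stands at the arrival port. Its position therefore costs no header bits. Port orders, brackets and the other data that do not depend on $F$ are stored at the nodes. We use four subroutines, each of which can return to its starting point.

*Inspect* starts at a top and goes round the piece until the top reappears. The piece is internal exactly when a dead port to a child is seen.

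*Probe* starts at the upper port of a chord $e$. If $e$ is live, cross it and move to the previous stop. If this is a top, run Inspect. The stop is the top of a hanging piece $T_c$ exactly when $e=e(c)$ for that piece. In that case, read at $c$ whether it is odd, and if so its bracket and its parent's colour. Return by moving to the next stop and crossing $e$. Probe determines whether the port has a relay site, and gives its layer and bracket. It also performs the detours of line 4.

*Match* starts at a site. From an opening bracket, walk forward to the next site of the same layer, using Probe to recognise relay sites. From a closing bracket, walk backward. The site reached is a partner exactly when its bracket is different. The reverse search returns to the starting site.

*Locate* starts at a loose site. Walk backward, counting loose sites with the help of Match and including the starting site. Stop when the top is reached or the count exceeds $R$. If the top is reached, run Inspect. Return by walking forward and counting down. A hanging piece has at most one loose site. So Locate decides whether the site is in a hanging piece, is a gate of rank at most $R$, or is a gate of larger rank.

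These subroutines let the packet detect and traverse every edge of $\Sigma$. A chord edge is traversed by crossing the chord, and a partner edge by Match. To take the relay edge out of a hanging piece, walk to the stop after the top and cross the chord there. If that chord is dead, the relay edge does not exist, and the packet walks back to the unique loose site. To take a relay edge in the other direction, cross the chord and walk to the unique loose site.

To follow or reverse a strand, the packet remembers only its current layer and the type of the last edge used. It finds the gate of rank $\rho$ by counting from the top. The subroutines are nested to constant depth, and each stores a constant number of values bounded by $R+1$. Each search ends within one round of a piece, and a strand is a finite path, so the step terminates. ∎

### 4.4 Visiting Every Node.

Now take steps with independent trials and independent uniform values of $\rho$.

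**Lemma 9.** *There is $h=O(f^{12})$ with the following property. Let $v$ be a node in a component $K$ of $G-F$. From any position in $K$, the next $h$ steps visit $v$ with probability at least $\theta=p^{12}/(32f)$.*

*Proof.* If $K$ is a single piece, line 2 visits $v$. So assume it has several pieces. Then every hanging piece of $K$ has a live chord leaving it. By (1), a step from a hanging piece reaches an internal piece with probability at least $p^6/4$.

A step from an internal piece ends in an internal piece. We therefore obtain a Markov chain $\Pi$ on the $m\le f$ internal pieces of $K$. Fix a trial and two distinct pieces $P,P'$. The number of values of $\rho$ leading from $P$ to $P'$ equals the number of strands joining a gate of $P$ to a gate of $P'$, both of rank at most $R$. Hence $\Pi$ is symmetric.

By Lemmas 6 and 7, the entries of $\Pi$ across any split of the pieces sum to at least $\beta=p^6/(8R)$. So the pairs with $\Pi(P,P')\ge\beta/f^2$ form a connected graph. The stationary distribution is uniform, and the mean return time to each piece is $m$. Conditioning on the first step from $P$ gives
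$$m\ \ge\ \Pi(P,P')\cdot\mathbb E[\text{time to reach }P\text{ from }P'].$$
Summing along a path in the connected graph, all mean hitting times are at most $f^4/\beta=O(f^{12})$. By Markov's inequality, any given internal piece is reached within $\lceil2f^4/\beta\rceil$ steps with probability at least $1/2$.

It remains to find an internal piece from which a step is likely to visit $v$. If the piece of $v$ is internal, take that piece. Otherwise $v$ lies in a hanging piece $T_c$. By (1), with probability at least $p^6/4$ the chord $e(c)$ is live and ends in an internal piece. By averaging, there is a fixed internal piece $P$ in which it does so with probability at least $p^6/(4f)$. A step from $P$ then visits $v$ in line 4.

The step taken after first reaching $P$ uses fresh randomness. Multiplying the three probabilities proves the lemma with $h=\lceil2f^4/\beta\rceil+2$. ∎

*Proof of Theorem 2.* Draw a sequence of
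$$L=h\left\lceil(2f+3)\,\theta^{-1}\ln n\right\rceil=f^{O(1)}\log n$$
independent steps. Fix $F$, a live source $s$, and a node $v$ in the component of $s$. By Lemma 9, the sequence misses $v$ with probability at most $n^{-2f-3}$.

There are at most $(n+|E|+1)^f\,n^2\le n^{2f+2}$ such triples $(F,s,v)$. So, with probability at least $1-1/n$, the sequence works for all of them. Fix such a sequence and store it in the rules.

The header holds the number of the current step and the working memory of Lemma 8. The packet stops after step $L$. The scheme is deterministic, and it uses $\lceil\log L\rceil+O(\log f)=\log\log n+O(\log f)$ bits. ∎

## Appendix: Failover Routing and the Details of the Model.

Feigenbaum et al. [10] showed that header-free rules tolerate one link failure but not arbitrarily many. Chiesa et al. [5] showed that two link failures can already defeat them. Rules that also see the source tolerate two link failures but not three [7]. Bentert and Schmid [2] decide in polynomial time whether header-free rules can tolerate all link failures in a given network. A single node failure in a 2-connected network can be handled with two independent spanning trees [14].

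For many failures in general networks, the header can list the failures met so far [17] or hold the state of a graph search [3]. Braverman [4] obtained $O(\log n)$ bits for any number of failures from Reingold's exploration sequences [21]. Theorem 2 improves on this whenever $f=n^{o(1)}$. Parter, Petruschka and Pettie [19] route under vertex failures with compact tables, using headers of size polynomial in $f$ and $\log n$. Directed networks are treated in [15, 12].

An $\Omega(\log n)$ memory bound is known for exploring anonymous graphs [11]. It does not apply in our model, where every node has its own rule.

Several ingredients of Section 4 come from earlier work.

- The division into internal and hanging pieces is due to Kosinas [16], who uses it in a connectivity oracle.
- Ordering edges by low points goes back to Hopcroft and Tarjan [13].
- Detecting cuts by the parity of a random set of chords is the cycle-space sampling of Pritchard and Thurimella [20]. Dory and Parter [8] applied it to edge failures.
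- Random node sampling to avoid a few failures appears, for example, in [6].
- Following a path to its other end is the standard parity argument [18], and fixing one random sequence by a union bound follows [1].

To these we add the bracket layers and relay sites. They keep the number of strand ends independent of the degrees of the failed nodes, and they let the packet follow a strand without storing a node name.

We close with some remarks on the model.

- **Detection.** We assume that the links of a failed router appear dead to its neighbours. They need not distinguish this from a link failure.
- **Static failures.** The scheme retraces its own moves, so the failure set must not change while a packet travels.
- **Preprocessing.** The construction takes randomised time polynomial in $n$ and $f$, and succeeds with probability at least $1-1/n$. No randomness is used during forwarding.
- **Route length.** A walk that stops never repeats a directed edge with the same header. The packet therefore makes at most $2|E|\,2^b=|E|\,f^{O(1)}\log n$ hops. We have not optimised the exponent.
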